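# Sharp rates in the heavy-traffic limit for queues with diminishing populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bet, van der Hofstad and van Leeuwaarden proved that the critical $\Delta_{(i)}/G/1$ queue with $n$ customers converges, after rescaling, to a reflected Brownian motion with parabolic drift. We determine the order of the error for general arrival densities. If the service times have an exponential moment, the Wasserstein distance in the uniform norm has exact order $n^{-1/3}\log n$, even over the whole time axis. We also find the exact order for power-law service times. Convergence over the whole time axis holds if and only if $x^3\,\mathbb P(S>x)\to0$, and the same condition characterizes convergence of the maximal queue length to the maximum of the limit. The main tool is a Brownian coupling with logarithmic error for the length of a single-server queue with arbitrary arrivals. Earlier couplings for general service times had error of order $n^{1/4}$, up to logarithms.

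## 1. Introduction

### 1.1 The model

In the $\Delta_{(i)}/G/1$ queue, $n$ customers arrive at i.i.d. times with distribution function $F$ on $[0,\infty)$. One server of speed $\mu$ serves them in order of arrival. The service requirements $S_1,S_2,\dots\ge0$ are i.i.d. copies of $S$, independent of the arrivals. Throughout,
$$\mathbb ES=1,\qquad v:=\operatorname{Var}S<\infty,\qquad \Sigma_k:=S_1+\dots+S_k .$$
Let $A(t)$ and $D(t)$ count the arrivals and departures in $[0,t]$. The queue length is $Q_n=A-D$.

Put $\varepsilon=n^{-1/3}$. In the *critical regime*, $\mu=n/(1+\beta\varepsilon)$ for a fixed $\beta\in\mathbb R$, and $F$ has a density $f$ such that

* **(F1)** $f(u)=1-\alpha u+O(u^2)$ as $u\downarrow0$, for some $\alpha>0$;
* **(F2)** $\sup_{u\ge\delta}f(u)<1$ for every $\delta>0$.

The normalization $f(0)=\mathbb ES=1$ is the criticality condition $f(0)\,\mathbb ES=1$ of [1] in a suitable unit of time. Exponential arrivals satisfy (F1) and (F2) with $\alpha=1$.

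Let $\phi(x)(t)=x(t)-\min\{0,\inf_{s\le t}x(s)\}$ be the reflection map. With $\sigma^2=\mathbb ES^2$ and a standard Brownian motion $\bar B$, set
$$\hat Q_n(t)=\varepsilon Q_n(\varepsilon t),\qquad W(t)=\beta t-\tfrac{\alpha}{2}t^2+\sigma\bar B(t),\qquad R=\phi(W).$$

### 1.2 Previous results

The main theorem of Bet, van der Hofstad and van Leeuwaarden [1] states that $\hat Q_n\Rightarrow R$ in $D[0,\infty)$ for exponential arrivals. Bet [2] extended it, for $\beta=0$, to general densities that are maximal at zero. An analogue with a stable limit, for infinite-variance services, is in [3]. These theorems give no rate. They also concern only bounded intervals of rescaled time, which in the present regime contain $O(n^{2/3})$ of the $n$ customers.

The best quantitative result that I know is due to Chakraborty and Honnappa [4]. When $S$ has an exponential moment, they couple $Q_n$ to an $n$-dependent reflected Gaussian process with uniform error $O(n^{1/4}\sqrt{\log n})$. On the scale of $\hat Q_n$ this is $O(n^{-1/12}\sqrt{\log n})$.

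The exponent $1/4$ also limits the classical strong approximations of queue lengths [5, 6]. It arises when a Brownian motion is evaluated at the random busy time, which is then replaced by its fluid limit. Logarithmic errors were known when this step can be avoided: for exponential services [7], and for compound renewal processes and hence workloads [8, 9].

### 1.3 New results

Write $\|x\|_T=\sup_{0\le t\le T}|x(t)|$ for $T\in(0,\infty]$, and let
$$w_n(T)=\inf\mathbb E\,\|\hat Q_n-R\|_T ,$$
where the infimum is over all couplings. For a coupling of $(S_i)$ with a standard Brownian motion $B_0$, put
$$\Delta_m=\max_{0\le k\le m}\big|\Sigma_k-k-\sqrt v\,B_0(k)\big| .$$
The rate is governed by two functions of the service law:
$$\kappa(m)=\inf_{\text{couplings}}\mathbb E\Delta_m,\qquad b(m)=\inf\{x\ge0:\mathbb P(S>x)\le1/m\}.$$

**Theorem 1.** *Consider the critical regime and fix $T\in(0,\infty]$. Let $N=n^{2/3}$ if $T<\infty$, and $N=n$ if $T=\infty$. There are constants $c,C>0$ such that, for all large $n$,*
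$$c\,\big(\log n+b(N)\big)\ \le\ n^{1/3}w_n(T)\ \le\ C\,\big(\log n+\kappa(N)\big).$$
*Moreover, under every coupling, $n^{1/3}\|\hat Q_n-R\|_T\ge c(\log n+b(N))$ with probability at least $c$.*

**Theorem 2.** *In the critical regime the following hold.*

**(a)** *Let $T\in(0,\infty]$. If $\mathbb Ee^{\theta S}<\infty$ for some $\theta>0$, then*
$$w_n(T)\asymp n^{-1/3}\log n .$$
*Otherwise $w_n(T)$ is not $O(n^{-1/3}\log n)$.*

**(b)** *If $\mathbb P(S>x)\asymp x^{-p}$ as $x\to\infty$, with $p>2$, then*
$$w_n(T)\asymp n^{\frac2{3p}-\frac13}\quad(T<\infty),\qquad w_n(\infty)\asymp n^{\frac1p-\frac13}.$$

**(c)** *Assuming only $\mathbb ES^2<\infty$, we have $w_n(T)\to0$ for every $T<\infty$.*

**(d)** *The following are equivalent:*

1. $x^3\,\mathbb P(S>x)\to0$ *as* $x\to\infty$;
2. $w_n(\infty)\to0$;
3. $n^{-1/3}\max_{t\ge0}Q_n(t)\Rightarrow\sup_{t\ge0}R(t)$.

Part (c) contains the main theorem of [1]. Part (a) gives, for instance, $\mathbb E\max_tQ_n(t)=n^{1/3}\,\mathbb E\sup_tR(t)+O(\log n)$ for light-tailed services. I do not claim that the two bounds in Theorem 1 match for every service law.

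The upper bounds rest on a coupling that needs neither criticality nor i.i.d. arrival times. For a random variable $\xi$ and $L\ge2$, write
$$\xi\preceq\log L\qquad\text{if}\qquad \mathbb P(\xi>x)\le L^{C}e^{-x/C}\quad\text{for all }x\ge0 ,$$
where $C$ does not depend on the size parameters ($n,m,k,H,L$). Let $\mathrm{id}(t)=t$.

**Theorem 3.** *Let $A$ be any right-continuous, finite-valued counting process independent of $(S_i)$. Let $Q$ be the length of the unit-speed first-come-first-served queue with arrivals $A$. Fix $m\in\mathbb N$, $H>0$, and a coupling of $(S_i)$ with $B_0$. These objects can be realized together with a standard Brownian motion $B$ **independent of $A$** so that*
$$\big\|Q-\phi(A-\mathrm{id}-\sqrt v\,B)\big\|_H\le4\Delta_m+3(A(H)-m)^++\xi,\qquad \xi\preceq\log(2+m+H).$$
*The constant depends only on $v$.*

**Corollary 4.** *Suppose that $S$ has an exponential moment.*

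**(a)** *For the $\Delta_{(i)}/G/1$ queue with arbitrary $F$, $\mu$ and $H$, there is a coupling with*
$$\|Q_n-\phi(X_n)\|_H\preceq\log(2+n+\mu H),$$
*where*
$$X_n(t)=nF(t)+\sqrt n\,B^\circ(F(t))-\mu t-\sqrt{v\mu}\,B(t).\tag{1}$$
*Here $B^\circ$ is a Brownian bridge and $B$ is an independent Brownian motion. The constant depends only on the law of $S$.*

**(b)** *Consider a $GI/GI/1$ queue whose interarrival times are positive and have mean $1/\lambda$, variance $v_A$ and an exponential moment. For each $H$ there is a coupling with*
$$\big\|Q-\phi\big((\lambda-1)\,\mathrm{id}+(\lambda^3v_A+v)^{1/2}B\big)\big\|_H\preceq\log(2+H).$$

When $\mu H$ is polynomial in $n$, part (a) has error $O(\log n)$ in every load regime, compared with $O(n^{1/4}\sqrt{\log n})$ in [4]. The approximating processes differ: in (1) the service noise runs in calendar time, whereas in [4] it runs in fluid busy time.

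**Method and credit.** We replace the customers by packets of $v$ customers with exponential service times of mean $v$. This preserves the mean and variance of the work per customer. By memorylessness, the packet queue is exactly a queue with an autonomous server, so the busy time never appears.

Matching two moments by a rescaled Poisson process, through a common Brownian motion, is a device of Merlevède and Rio [10], also used in [9]. The autonomous server goes back to Borovkov; see [11]. The logarithmic lower bound is in the spirit of Bártfai and of Erdős and Rényi [12].

## 2. Tools

Write $x[s,t]=x(t)-x(s)$. The map $\phi$ is positively homogeneous and satisfies $\|\phi(x)-\phi(y)\|_T\le2\|x-y\|_T$. If $x(0)=0$, then for $s\le t$,
$$\phi(x)(t)=\sup_{0\le r\le t}x[r,t],\qquad \phi(x)(t)\le\phi(x)(s)+\sup_{s\le r\le t}x[r,t].\tag{2}$$

Let $G_n(x)$ be the number of points in $[0,x]$ among $n$ independent uniform points of $[0,1]$. We use the following published results. In each, $B$ is a standard Brownian motion and the assertion is that a suitable coupling exists.

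* **(K1)** [13] If $Y_i$ are i.i.d. and centred, with variance $w$, and $|Y_1|$ has an exponential moment, then $\max_{k\le m}|\sum_{i\le k}Y_i-\sqrt wB(k)|\preceq\log(2+m)$.
* **(K2)** [13] For a Brownian bridge $B^\circ$, $\sup_{0\le x\le1}|G_n(x)-nx-\sqrt nB^\circ(x)|\preceq\log(2+n)$.
* **(K3)** [13; 14, §7.5] For a unit-rate Poisson process $\Pi$, $\|\Pi-\mathrm{id}-B\|_H\preceq\log(2+H)$.
* **(S)** (Sakhanenko; see [15, Theorem 1].) If $Y_i$ are i.i.d. and centred, with variance $w$, and $q>2$, then $\mathbb E\max_{k\le m}|\sum_{i\le k}Y_i-\sqrt wB(k)|^q\le C_q\,m\,\mathbb E|Y_1|^q$.

We also use *gluing*. Two couplings on Polish spaces that share a marginal can be realized on one space, with their other components conditionally independent given the shared one.

By the union bound, the relation $\preceq\log L$ is preserved by constant multiples and by sums of boundedly many terms. It is also preserved by maxima of $L^{O(1)}$ terms with a common constant. It implies $\mathbb E\xi^+=O(\log L)$.

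**Lemma 5.**

**(i)** *If $Y_i$ are i.i.d. with negative mean and $|Y_1|$ has an exponential moment, then $\max_{0\le j\le k\le m}\sum_{j<i\le k}Y_i\preceq\log(2+m)$.*

**(ii)** *For fixed $r$, $\sup\{|B[s,t]|:0\le s\le t\le H,\ t-s\le r\}\preceq\log(2+H)$.*

**(iii)** *Let $k\ge1$. Let $M$ be a Wiener integral with a deterministic, possibly vector-valued, integrand of norm at most $C_1k$ on $[0,k]$. Then*
$$\sup_{0\le s\le t\le k}\{|M[s,t]|-k^2(t-s)\}\preceq\log(2+k).$$

**(iv)** *For fixed $\gamma>0$, $\sup_{0\le x\le y\le1}\{G_n[x,y]-(1+\gamma)n(y-x)\}\preceq\log(2+n)$.*

*Proof.* (i) Choose $\theta>0$ with $\mathbb Ee^{\theta Y_1}\le1$. Each of the at most $(m+1)^2$ sums exceeds $x$ with probability at most $e^{-\theta x}$.

(ii) Apply the Gaussian maximal inequality on the intervals $[j,j+r+1]$, for integers $0\le j\le H$.

(iii) In law $M=B\circ\tau$, where $\tau$ is deterministic and $0\le\tau[s,t]\le C_1^2k^2(t-s)$. The supremum is therefore at most
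$$\sup_{0\le x\le y\le C_1^2k^3}\{|B[x,y]|-C_1^{-2}(y-x)\}.$$
Round $x,y$ to integers using (ii). Then apply (i) to the variables $\pm B[i-1,i]-C_1^{-2}$.

(iv) Enlarging $[x,y]$ to have endpoints in $n^{-1}\mathbb Z$ costs at most $2(1+\gamma)$. For an interval of length $p$ and small $\theta=\theta(\gamma)>0$,
$$\mathbb Ee^{\theta(G_n[x,y]-(1+\gamma)np)}\le e^{np(e^\theta-1-(1+\gamma)\theta)}\le1 .$$
Conclude as in (i). ∎

## 3. The logarithmic coupling

### Proof of Theorem 3

**Step 0: reductions.** Delete all customers after the $m$-th. This does not affect the first $m$ customers. On $[0,H]$ it changes each of $A$ and $Q$ by at most $(A(H)-m)^+$. Since $\phi$ is 2-Lipschitz, this accounts for the term $3(A(H)-m)^+$. So assume $A\le m$.

If $v=0$, the workload is $\phi(A-\mathrm{id})$ and $Q$ is its ceiling, which proves the theorem. So assume $v>0$.

For $1\le k\le m$, let $a_k=\inf\{t:A(t)\ge k\}\in[0,\infty]$. The departure times satisfy $d_k=\max(d_{k-1},a_k)+S_k$ with $d_0=0$. Hence
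$$d_k=\max_{1\le j\le k}\,(a_j+\Sigma_k-\Sigma_{j-1}).\tag{3}$$

**Step 1: exponential packets.** Let $m'=\lfloor m/v\rfloor$. The process $B'(u)=v^{-1/2}B_0(vu)$ is a standard Brownian motion. By (K1) and gluing, there are partial sums $\Gamma_i$ of i.i.d. mean-one exponential variables with
$$\max_{i\le m'}|\Gamma_i-i-B'(i)|\preceq\log(2+m).$$
Take the triple $((S_i),B_0,(\Gamma_i))$ independent of $A$. Define
$$\eta=\max\{|\Sigma_k-v\Gamma_i|:\ 0\le k\le m,\ 0\le i\le m',\ |k-vi|\le1+v\}.$$
We have
$$\Sigma_k-v\Gamma_i=\big(\Sigma_k-k-\sqrt vB_0(k)\big)+(k-vi)+\sqrt v\big(B_0(k)-B_0(vi)\big)-v\big(\Gamma_i-i-B'(i)\big).$$
So Lemma 5(ii) gives
$$\eta\le\Delta_m+\xi_1,\qquad\xi_1\preceq\log(2+m).\tag{4}$$

Put $k(i)=\lceil vi\rceil$. Consider a second queue in which packet $i$, for $1\le i\le m'$, arrives at time $a_{k(i)}$ and needs service $v(\Gamma_i-\Gamma_{i-1})$. Mark its quantities with a tilde. Then $\tilde A=\lfloor A/v\rfloor$ and
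$$\tilde d_i=\max_{1\le l\le i}\,(a_{k(l)}+v\Gamma_i-v\Gamma_{l-1}).\tag{5}$$

**Step 2: the departure times are close.** We claim that
$$\tilde d_i\le d_{k(i)}+2\eta\quad\text{and}\quad d_{k(i)}\le\tilde d_i+2\eta\qquad(1\le i\le m').\tag{6}$$
Note first that $|\Sigma_{k(i)}-v\Gamma_i|\le\eta$.

Given $l\le i$, take $j=k(l)\le k(i)$. Then $|j-1-v(l-1)|\le1+v$. So the $l$-th term of (5) is at most $a_j+\Sigma_{k(i)}-\Sigma_{j-1}+2\eta$. This proves the first inequality.

Given $j\le k(i)$, take $l=\lfloor(j-1)/v\rfloor+1$, so that $v(l-1)\le j-1<vl$. Then $k(l)\ge j$, so $a_j\le a_{k(l)}$. Also $l\le i$, because $j-1<vi$. Finally, $|\Sigma_{j-1}-v\Gamma_{l-1}|\le\eta$. So the $j$-th term of (3), with $k=k(i)$, is at most the $l$-th term of (5) plus $2\eta$. This proves the second inequality.

**Step 3: the queue lengths are close.** The number of $i$ with $d_{k(i)}\le t$ is $\lfloor D(t)/v\rfloor$. By (6),
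$$\tilde D(t-2\eta)\le\lfloor D(t)/v\rfloor\le\tilde D(t+2\eta).$$
Thus $|\lfloor D(t)/v\rfloor-\tilde D(t)|\le r$, where $r$ is the largest number of packet departures in an interval of length $2\eta$.

By Lemma 5(i),
$$\zeta:=\max_{0\le i\le l\le m'}\{\tfrac12(l-i)-(\Gamma_l-\Gamma_i)\}\preceq\log(2+m).$$
An interval containing $r\ge1$ packet departures contains $r-1$ consecutive complete services. Hence $v\big(\frac{r-1}2-\zeta\big)\le2\eta$, that is, $vr\le4\eta+2v\zeta+v$. The two roundings cost at most $v$ each, so
$$\|Q-v\tilde Q\|_\infty\le4\eta+2v\zeta+3v.\tag{7}$$

**Step 4: memorylessness.** On another space, take a copy of $A$ and, independently of it, a pair $(\Pi,B'')$ as in (K3) with horizon $H/v$. Put
$$Q^*=\phi\big(\tilde A-\Pi(\cdot/v)\big).$$
Given $A$, the processes $\tilde Q$ and $Q^*$ are Markov processes with the same description. Each starts at $\tilde A(0)$, makes the upward jumps of $\tilde A$, and jumps down by one at rate $1/v$ whenever it is positive. Hence $(A,\tilde Q)$ and $(A,Q^*)$ have the same law.

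Glue the two spaces along this pair, so that $\tilde Q=Q^*$. Gluing preserves the joint law of $(A,B'')$. The Brownian motion $B(t)=\sqrt vB''(t/v)$ is therefore independent of $A$.

Now $v\tilde Q=\phi(v\tilde A-v\Pi(\cdot/v))$ and $|v\tilde A-A|\le v$. Hence
$$\|v\tilde Q-\phi(A-\mathrm{id}-\sqrt vB)\|_H\le2v+2v\|\Pi-\mathrm{id}-B''\|_{H/v}\preceq\log(2+H).$$
Together with (4) and (7), this proves the theorem. ∎

### Proof of Corollary 4

(a) Apply Theorem 3 to $A(\cdot/\mu)$ with horizon $\mu H$, and rescale time back. The process $A$ has the law of $G_n\circ F$. Glue on the bridge $B^\circ$ from (K2), conditionally independently of everything else given $A$. Since $B$ is independent of $A$, it is independent of $(A,B^\circ)$.

For every $m\le n$, and assuming only $v<\infty$, we obtain
$$\|Q_n-\phi(X_n)\|_H\le4\Delta_m+3(A(H)-m)^++\xi,\qquad\xi\preceq\log(2+n+\mu H).\tag{8}$$
Now take $m=n$ and use (K1).

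(b) The strong approximation of renewal processes ([16]; also [9, Corollary 1]) gives a Brownian motion $B'$ with
$$\|A-\lambda\,\mathrm{id}-sB'\|_H\preceq\log(2+H),\qquad s^2=\lambda^3v_A.$$
Take $m=\lceil(\lambda+1)H\rceil$. Then $(A(H)-m)^+\preceq\log(2+H)$, because $\mathbb P(sB'(H)-H>x)\le e^{-2x/s^2}$ when $s>0$. Apply Theorem 3 with (K1), and glue on $B'$ as in (a). Then $sB'-\sqrt vB$ is a Brownian motion with variance parameter $s^2+v$. ∎

## 4. The upper bound in Theorem 1

From now on we work in the critical regime, with $n$ so large that $n/2<\mu<2n$. By (F1), fix $\delta_0\in(0,\frac12]$ such that
$$\tfrac12\le f(u)\le1,\qquad|f(u)-1+\alpha u|\le Cu^2\qquad(0\le u\le\delta_0).\tag{9}$$

Let $Y(t)=\varepsilon X_n(\varepsilon t)$. In view of (8), we must compare $\phi(Y)$ with $R$. The Lipschitz property is not enough for this, since $Y-W$ becomes large at times of order $1/\varepsilon$. The next inequality lets the negative drift of $W$ absorb the difference.

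**Lemma 6.** *Let $x,y$ be continuous with $x(0)=y(0)=0$, and let $z=x-y$. For all $t\ge0$ and $\theta\in[0,1]$,*
$$|\phi(x)(t)-\phi(y)(t)|\le\sup_{0\le s\le t}\{2|z[s,t]|+\theta\,y[s,t]\}.$$

*Proof.* Choose $s$ with $\phi(x)(t)=x[s,t]\ge0$. By (2),
$$\phi(x)(t)-\phi(y)(t)\le z[s,t]\le z[s,t]+\theta x[s,t]=(1+\theta)z[s,t]+\theta y[s,t].$$
Next choose $s$ with $\phi(y)(t)=y[s,t]\ge0$. Then $\phi(y)(t)-\phi(x)(t)\le-z[s,t]+\theta y[s,t]$. ∎

**Lemma 7.** *There are random variables $0\le\chi_k\preceq\log(2+k)$, $k\in\mathbb N$, such that*
$$\frac{6k}{\alpha}W[s,t]\le\chi_k-k^2(t-s)\qquad(k-1\le t\le k,\ \ 0\le s\le t).\tag{10}$$
*For every integer $K\ge1$,*
$$\mathbb E\sup_{t\ge K}R(t)\le C\,\frac{\log(2+K)}K.\tag{11}$$

*Proof.* For such $s$ and $t$, we have $W[s,t]\le\sigma\bar B[s,t]+(t-s)\big(\beta-\frac\alpha2(k-1)\big)$. Hence
$$\frac{6k}\alpha W[s,t]+k^2(t-s)\le\Big(\frac{6\sigma k}\alpha|\bar B[s,t]|-k^2(t-s)\Big)+k^2\Big(\frac{6|\beta|}\alpha+3-k\Big)^+ .$$
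The last term is bounded in $k$, so Lemma 5(iii) gives (10).

By (2) and (10), $R\le\alpha\chi_k/(6k)$ on $[k-1,k]$. Group the indices into blocks $2^jK<k\le2^{j+1}K$. This gives
$$\mathbb E\sup_{t\ge K}R(t)\le C\sum_{j\ge0}\frac{\log(2+2^{j+1}K)}{2^jK},$$
which implies (11). ∎

**Proposition 8.** *There is a constant $\delta\in(0,\delta_0]$ with the following property. With $K=\lfloor\delta/\varepsilon\rfloor$, one can construct $W$ on an extension of the space carrying $(B^\circ,B)$ so that*
$$\varepsilon^{-1}\|\phi(Y)-R\|_K\preceq\log n .$$

*Proof.* Put $U(t)=\varepsilon^{-1/2}B^\circ(F(\varepsilon t))$ and $B_2(t)=-\varepsilon^{-1/2}B(\varepsilon t)$. By (1),
$$Y(t)=\frac1\varepsilon\int_0^t\Big(f(\varepsilon s)-\frac1{1+\beta\varepsilon}\Big)ds+U(t)+\sqrt{\frac v{1+\beta\varepsilon}}\;B_2(t).$$
The process $B^\circ(x)+\int_0^xB^\circ(y)(1-y)^{-1}dy$ is a standard Brownian motion on $[0,1)$. After the time change $x=F(\varepsilon t)$, this gives, for $t\le\delta_0/\varepsilon$,
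$$U(t)=\int_0^t\sqrt{f(\varepsilon s)}\,dB_1(s)-\varepsilon\int_0^t\frac{f(\varepsilon s)}{1-F(\varepsilon s)}\,U(s)\,ds .$$
Here $B_1$ is a standard Brownian motion determined by $B^\circ$, and hence independent of $B_2$. Extend $B_1$ independently beyond $\delta_0/\varepsilon$. Define $W$ by taking $\sigma\bar B=B_1+\sqrt vB_2$.

On $[0,\delta_0/\varepsilon]$ we then have $Z:=Y-W=\int_0^{\cdot}g(s)\,ds+M$, where
$$M(t)=\int_0^t\big(\sqrt{f(\varepsilon s)}-1\big)dB_1(s)+\sqrt v\big((1+\beta\varepsilon)^{-1/2}-1\big)B_2(t).$$
By (9), and since $F\le\frac12$ on $[0,\delta_0]$, the drift satisfies
$$|g(s)|\le C\varepsilon(1+s^2)+2\varepsilon|U(s)| .$$

Fix an integer $1\le k\le\delta_0/\varepsilon$. On $[0,k]$ the integrand of $M/\varepsilon$ has norm at most $Ck$. So Lemma 5(iii) applies to $M/\varepsilon$.

To control $U$, represent the bridge in law as $B'(x)-xB'(1)$. Since $F(\varepsilon k)\le\varepsilon k\le1$,
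$$k^{-1/2}\|U\|_k\le(\varepsilon k)^{-1/2}\|B'\|_{\varepsilon k}+|B'(1)| .$$
Thus $\|U\|_k^2/k$ has an exponential tail, uniformly in $n$ and $k$. Moreover, for $0\le s\le t\le k$,
$$2(t-s)\|U\|_k\le k^2(t-s)+\|U\|_k^2/k .$$

These estimates give a constant $C_0>0$ and variables $\psi_k\preceq\log(2+k)$ such that
$$|Z[s,t]|\le\varepsilon\big(C_0k^2(t-s)+\psi_k\big)\qquad(0\le s\le t\le k).\tag{12}$$

Set $\delta=\min\{\delta_0,\alpha/(12C_0)\}$. For $k\le K$ and $t\in[k-1,k]$, apply Lemma 6 with $x=Y$, $y=W$ and $\theta=12C_0\varepsilon k/\alpha\le1$. The terms $k^2(t-s)$ from (10) and (12) cancel, leaving
$$|\phi(Y)(t)-R(t)|\le2\varepsilon(\psi_k+C_0\chi_k).$$
Take the maximum over $k\le K\le n$. ∎

### Finite $T$

Use (8) with $H=\varepsilon T$ and $m=\lceil2Tn^{2/3}\rceil$. The variable $A(H)$ is binomial with mean at most $m/2$. Therefore
$$\mathbb E(A(H)-m)^+\le\mathbb Ee^{A(H)-m}\le e^{(e-1)m/2-m}\le1 .$$
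For large $n$ we have $T\le K$, so (8) and Proposition 8 give
$$w_n(T)\le C\varepsilon(\log n+\kappa(m)).$$
The function $\kappa$ is nondecreasing. It is also subadditive on the integers, as one sees by concatenating independent couplings. Hence $\kappa(m)\le C\kappa(n^{2/3})$, which proves the upper bound.

### The case $T=\infty$

Let $u_0=\varepsilon K$, which lies in $[\delta/2,\delta]$ for large $n$. Use (8) with $m=n$ and $H=u_0$. With Proposition 8 this gives
$$\mathbb E\|\hat Q_n-R\|_K\le C\varepsilon(\log n+\mathbb E\Delta_n).\tag{13}$$
By (11), $\mathbb E\sup_{t\ge K}R(t)\le C\varepsilon\log n$. Combining this with (13),
$$\mathbb EQ_n(u_0)\le C(\log n+\mathbb E\Delta_n).\tag{14}$$
It remains to bound $Q_n$ after time $u_0$.

By (F2), $\rho:=\sup_{u\ge\delta/2}f(u)<1$. Choose $\gamma>0$ with $(1+\gamma)^3\rho\le1$, and let $n$ be so large that $\mu\ge n/(1+\gamma)$. Put
$$\zeta_1=\max_{0\le j\le k\le n}\{\Sigma_k-\Sigma_j-(1+\gamma)(k-j)\},\qquad \zeta_2=\sup_{s\le t}\{A[s,t]-(1+\gamma)nF[s,t]\}.$$
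Lemma 5(i), applied to $\sqrt vB_0[i-1,i]-\gamma$, gives $\mathbb E\zeta_1\le2\mathbb E\Delta_n+C\log n$. Lemma 5(iv) gives $\mathbb E\zeta_2\le C\log n$.

Let $t\ge u_0$ satisfy $Q_n(t)\ge1$. Let $s\in[u_0,t]$ be minimal such that $Q_n\ge1$ on $[s,t]$. The arrival times are almost surely distinct, so $Q_n(s)\le Q_n(u_0)+1$.

Throughout $[s,t]$ the server works on customers $D(s)+1,\dots,D(t)+1$, and $D(t)+1\le n$. Hence
$$\mu(t-s)\le(1+\gamma)(D[s,t]+1)+\zeta_1 .$$
Since $\zeta_1\ge0$, it follows that
$$D[s,t]+1+\zeta_1\ \ge\ \frac{n(t-s)}{(1+\gamma)^2}\ \ge\ (1+\gamma)\rho n(t-s)\ \ge\ A[s,t]-\zeta_2 .$$
Therefore
$$\sup_{t\ge u_0}Q_n(t)\le Q_n(u_0)+2+\zeta_1+\zeta_2 .$$
With (11), (13) and (14), this gives $\mathbb E\|\hat Q_n-R\|_\infty\le C\varepsilon(\log n+\mathbb E\Delta_n)$. Take the infimum over the couplings that define $\Delta_n$. ∎

## 5. The lower bound in Theorem 1

We show that $Q_n$ sometimes rises faster than $R$ can follow. Say that $Q_n$ has an *$(h,J)$-rise* if it increases by at least $J$ over some subinterval of $[0,\min(\varepsilon T,1)]$ of length $h/n$.

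Let $h=h_n\ge1$ be deterministic, and put $\ell=\varepsilon^2h$. Every subinterval of $[0,1/\varepsilon]$ of length at most $\ell$ lies in some interval $[j\ell,(j+2)\ell]$ with $0\le j\le n$. For each $j$,
$$\mathbb P\Big(\sup_{t\le2\ell}|\bar B[j\ell,j\ell+t]|>3\sqrt{\ell\log n}\Big)\le2n^{-9/4}.$$
The drift of $W$ is at most $|\beta|$. By (2), with probability $1-o(1)$, the process $R$ increases by at most $|\beta|\ell+6\sigma\sqrt{\ell\log n}$ over every such subinterval.

Consequently, under any coupling and outside an event of probability $o(1)$, an $(h,J)$-rise forces
$$n^{1/3}\|\hat Q_n-R\|_T\ge\tfrac12\Big(J-|\beta|\varepsilon h-6\sigma\sqrt{h\log n}\Big).\tag{15}$$

### 5.1 Bursts of arrivals

Fix $\Lambda\ge8$ so large that $6\sigma\sqrt{6\log(2e\Lambda)/\Lambda}\le1/8$. Put
$$k=\Big\lfloor\frac{\log n}{3\log(2e\Lambda)}\Big\rfloor,\qquad h=k/\Lambda .$$
For large $n$ we have $\log n\le6k\log(2e\Lambda)$, and each subtracted term in (15) is at most $k/8$.

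Choose at least $c\,n^{2/3}/\log n$ disjoint intervals $(s,s+h/n]$ in $[0,\varepsilon\min(T,1)]$. By (9), each has $F$-mass $p\in[h/(2n),h/n]$. It receives at least $k$ arrivals with probability at least
$$\binom nkp^k(1-p)^n\ge\Big(\frac{np}k\Big)^ke^{-2h}\ge(2e\Lambda)^{-k}\ge n^{-1/3}.$$
Multinomial counts $N_i$ satisfy $\mathbb P(N_i<k\text{ for all }i)\le\prod_i\mathbb P(N_i<k)$, by Mallows' inequality [17]. So with probability $1-o(1)$, some interval receives at least $k$ arrivals.

Condition on the arrivals, and let $(s,s+h/n]$ be the first such interval. Let $\tau$ be the number of customers whose service has begun by time $s$. The event $\{\tau\le j\}$ says that customer $j+1$ has not started by time $s$. It is determined by $S_1,\dots,S_j$. Thus $\tau$ is a stopping time, and $S_{\tau+1},S_{\tau+2},\dots$ are i.i.d. copies of $S$.

Let $r=\lfloor k/2\rfloor$. If more than $r$ customers depart in the interval, then customers $\tau+1,\dots,\tau+r$ are served entirely within it. In that case
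$$S_{\tau+1}+\dots+S_{\tau+r}\le\mu h/n\le k/4 .$$
This has probability $o(1)$ by the law of large numbers.

So $Q_n$ has an $(h,k/2)$-rise with probability $1-o(1)$. By (15), uniformly over all couplings,
$$\mathbb P\big(n^{1/3}\|\hat Q_n-R\|_T\ge k/8\big)\to1 .\tag{16}$$

### 5.2 Long services

**Lemma 9.** *Let $u=\varepsilon T$ if $T<\infty$, and $u=\delta_0$ if $T=\infty$. Let $m=\lfloor nu/8\rfloor$, and let $y=y_n\ge128\log n$ be deterministic. Outside an event of probability $o(1)$, if $S_i\ge y$ for some $i\le m$, then $Q_n$ has a $(y/4,\,y/16)$-rise.*

*Proof.* By (9), $\mathbb EA(u/2)\ge2m$. So with probability $1-o(1)$, the $m$-th customer arrives by time $u/2$. Also with probability $1-o(1)$, we have $\Sigma_m/\mu\le2m/\mu\le u/2$. On these events the first $m$ customers have all left by time $u$.

Put $h=y/4$. There are at most $n$ grid intervals $(jh/n,(j+1)h/n]$ inside $[0,u]$. Each receives a binomial number of arrivals with mean at least $h/2$. By Chernoff's bound, they all receive at least $h/4$ arrivals, except with probability at most $ne^{-h/16}\le1/n$.

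A service with $S_i\ge y$ lasts longer than $2h/n$. If $i\le m$, its interior therefore contains one of these grid intervals. No customer departs during that interval, so $Q_n$ increases over it by at least $h/4=y/16$. ∎

We now finish the proof of Theorem 1. Let $y=b(N)$ and $\Lambda'=4(96\sigma)^2$. Note that $\Lambda'\ge128$, since $\sigma\ge1$.

If $y\le\Lambda'\log n$, the lower bound follows from (16).

Suppose that $y>\Lambda'\log n$. The definition of $b$ gives $\mathbb P(S\ge y)\ge1/N$. So some $i\le m$ has $S_i\ge y$ with probability at least $1-e^{-m/N}$, which is bounded away from zero. Apply Lemma 9, and then (15) with $h=y/4$ and $J=h/4$. For large $n$, each subtracted term in (15) is at most $h/16$. Hence
$$n^{1/3}\|\hat Q_n-R\|_T\ge\frac y{64}\ge\frac{\log n+b(N)}{128}$$
with probability bounded away from zero.

This proves the last assertion of Theorem 1. Taking expectations, and decreasing $c$, gives the lower bound on $w_n(T)$. ∎

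## 6. Proof of Theorem 2

**Lemma 10.** *Let $p\ge2$, and recall that $\mathbb ES^2<\infty$. If $\mathbb P(S>x)=O(x^{-p})$, then $\kappa(m)=O(m^{1/p})$. The same holds with $o$ in place of both $O$'s.*

*Proof.* We may assume $v>0$. Let $y=m^{1/p}$, $q=p+1$ and $v_y=\operatorname{Var}(S\wedge y)$. Then
$$0\le v-v_y\le\mathbb E[S^2;S>y].$$
Apply (S) to the centred variables $S_i\wedge y-\mathbb E(S\wedge y)$, and glue on the $S_i$. Bound the centred partial sums of $(S_i-y)^+$ by the sum of the absolute values of their terms. Finally, replace $\sqrt{v_y}B_0$ by $\sqrt vB_0$, using $\mathbb E\|B_0\|_m\le2\sqrt m$. This gives
$$\kappa(m)\le C\big(m\,\mathbb E(S\wedge y)^q\big)^{1/q}+2m\,\mathbb E(S-y)^++2\sqrt{m/v}\;\mathbb E[S^2;S>y].$$

Now
$$\mathbb E(S\wedge y)^q=q\int_0^yx^p\,\mathbb P(S>x)\,dx=O(y),\qquad \mathbb E(S-y)^+=O(y^{1-p}).$$
Since $m=y^p$, the first two terms are $O(y)$. Under the $o$-hypothesis they are $o(y)$.

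The third term is always $o(y)$. For $p>2$ it is $O(y^{2-p/2})$. For $p=2$ use $\mathbb E[S^2;S>y]\to0$. ∎

**Proof of (a).** With an exponential moment, (K1) gives $\kappa(m)=O(\log m)$, and Theorem 1 applies.

Conversely, suppose that $w_n(T)=O(n^{-1/3}\log n)$. Theorem 1 and the monotonicity of $b$ give $b(m)\le C\log m$ for all large real $m$. Thus $\mathbb P(S>C\log m)\le1/m$, so $S$ has an exponential moment.

**Proof of (b).** Here $b(m)\asymp m^{1/p}$, and $\kappa(m)=O(m^{1/p})$ by Lemma 10. Apply Theorem 1.

**Proof of (c).** A finite second moment gives $\mathbb P(S>x)=o(x^{-2})$. So $\kappa(n^{2/3})=o(n^{1/3})$ by Lemma 10. Apply Theorem 1.

**Proof of (d).** Lemma 10 with $p=3$ and Theorem 1 show that statement 1 implies statement 2. Statement 2 clearly implies statement 3.

Suppose that statement 3 holds and statement 1 fails. If $b(n)$ were $o(n^{1/3})$, then for every $\eta>0$ we would have $\mathbb P(S>\eta n^{1/3})\le1/n$ for all large $n$, which implies statement 1. So there is $\eta>0$ such that $b(n)\ge\eta n^{1/3}$ along a subsequence. We work along this subsequence.

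Let $m=\lfloor n\delta_0/8\rfloor$ and
$$\mathcal G_n=\{S_i\ge b(n)\text{ for some }m/2<i\le m\}.$$
There is $p_0>0$ with $\mathbb P(\mathcal G_n)\ge p_0$ for all large $n$. By Lemma 9 with infinite horizon, $\|\hat Q_n\|_\infty\ge\eta/16$ on $\mathcal G_n$, outside an event of probability $o(1)$.

Fix $T<\infty$ and a continuity point $x\in(0,\eta/16)$ of the law of $\|R\|_\infty$. The event
$$\{A(\varepsilon T)\le m/2,\ \|\hat Q_n\|_T\le x\}$$
depends only on the arrivals and on the $S_i$ with $i\le m/2$. It is therefore independent of $\mathcal G_n$. Since $\mathbb P(A(\varepsilon T)\le m/2)\to1$, we get
$$\mathbb P(\|\hat Q_n\|_\infty\le x)\le(1-p_0)\,\mathbb P(\|\hat Q_n\|_T\le x)+o(1).$$
Let $n\to\infty$, using statement 3 on the left, and part (c) with the portmanteau theorem on the right. Then let $T\to\infty$. We obtain
$$\mathbb P(\|R\|_\infty\le x)\le(1-p_0)\,\mathbb P(\|R\|_\infty\le x).$$
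Hence $\mathbb P(\|R\|_\infty\le x)=0$.

On the other hand, (2) gives, for every integer $K\geq1$,
$$\|R\|_\infty\le2\|W\|_K+\sup_{K\le s\le t}W[s,t].$$
The two terms are independent. The second is at most $\sup_{t\ge K}R(t)$. By (11), it is below $x/2$ with positive probability when $K$ is large. The first is below $x/2$ with positive probability, because Wiener measure has full support. So $\mathbb P(\|R\|_\infty\le x)>0$, a contradiction. ∎
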